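\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section}\makeatother

\title{\bf QUANTUM MATRIX BALL: A SHORT DERIVATION OF THE BERGMAN KERNEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pol}{{\rm Pol}({\rm Mat}_{mn})_q}
\newcommand{\Hol}{{\mathbb C}[{\rm Mat}_{mn}]_q}
\newcommand{\AHol}{{\mathbb C}[\overline{\rm Mat}_{mn}]_q}
\newcommand{\Fun}{{\rm Fun}({\mathbb U})_q}

\begin{document}
\maketitle

\section{Introduction}

The weighted Bergman kernels of the quantum matrix ball were found by Shklyarov, Sinel'shchikov and Vaksman \cite[theorem 9.1, proposition 10.3]{SSV}, after an announcement in \cite{SSV3}. These q-analogues of $\det(1-{\bf z}{\boldsymbol\zeta}^*)^{-\lambda}$ are ratios of two infinite products. The proof in \cite{SSV} uses an embedding into a localization of ${\mathbb C}[SL_N]_q$, an invariant integral on a quantum principal homogeneous space, distributions, and interpolation from integer $\lambda$. The kernels were studied further in \cite{SZ}, but we know of no other published proof. (The book \cite{V} refers for this subject to an unpublished draft, which we have not seen.)

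The present proof needs none of those tools. It rests on two computations with the corner entry $z_n^m$ of the matrix. Cyclicity of the trace gives a first order equation for the reproducing kernel (section 3). Each factor of the infinite products satisfies an equation of the same shape, and these equations telescope (sections 4, 5). We then conclude, as \cite{SSV} does in a larger module, by evaluating an intertwining operator on a cyclic vector (section 6). From the theory of the quantum ball we import only the structural facts (A), (B) below.

Throughout, $0<q<1$, $m\le n$, and $N=m+n$.

\section{Weighted Bergman spaces}

The $*$-algebra $\Pol$ has generators $z_a^\alpha$, $1\le a\le n$, $1\le\alpha\le m$, and relations
\begin{align}
z_a^\alpha z_b^\beta&=qz_b^\beta z_a^\alpha, && a=b,\ \alpha<\beta\quad\text{or}\quad a<b,\ \alpha=\beta,\label{r1}\\
z_a^\alpha z_b^\beta&=z_b^\beta z_a^\alpha, && a>b,\ \alpha<\beta,\label{r2}\\
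z_a^\alpha z_b^\beta&=z_b^\beta z_a^\alpha+(q-q^{-1})z_a^\beta z_b^\alpha, && a<b,\ \alpha<\beta,\label{r3}
\end{align}
\begin{equation}\label{r4}
(z_b^\beta)^*z_a^\alpha=q^2\sum_{a',b',\alpha',\beta'}R_{ba}^{b'a'}R_{\beta\alpha}^{\beta'\alpha'}z_{a'}^{\alpha'}(z_{b'}^{\beta'})^*+(1-q^2)\delta_{ab}\delta_{\alpha\beta}.
\end{equation}
The non-zero entries of $R$ are $R_{ij}^{ij}=q^{-1}$ for $i\ne j$, $R_{ii}^{ii}=1$, and $R_{ii}^{ll}=1-q^{-2}$ for $l>i$. The $z_a^\alpha$ generate the subalgebra $\Hol$, and their conjugates generate $\AHol$. The following facts are in \cite[sections 2, 4]{SSV1}; see also \cite[propositions 1, 2]{SSV2}.

\medskip

{\bf (A)} The ordered monomials in the $z_a^\alpha$ form a basis of $\Hol$, and the multiplication map $\Hol\otimes\AHol\to\Pol$ is bijective.

\medskip

{\bf (B)} $\Pol$ is a module $*$-algebra over $U_q\mathfrak{su}_n\otimes U_q\mathfrak{su}_m$, whose standard generators are denoted by $E_j,F_j,K_j^{\pm1}$, $1\le j\le N-1$, $j\ne n$. That is, the $K_j$ act by automorphisms, and
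$$E_j(fg)=(E_jf)g+(K_jf)E_jg,\qquad F_j(fg)=(F_jf)K_j^{-1}g+fF_jg,$$
$$(K_jf)^*=K_j^{-1}(f^*),\qquad (F_jf)^*=-q^2E_j(f^*).$$
For $j<n$ the action on generators is
$$K_jz_a^\alpha=q^{\delta_{aj}-\delta_{a,j+1}}z_a^\alpha,\qquad E_jz_a^\alpha=q^{-1/2}\delta_{a,j+1}z_j^\alpha,\qquad F_jz_a^\alpha=q^{1/2}\delta_{aj}z_{j+1}^\alpha.$$
For $j>n$ the same formulae apply to the upper index, with $N-j$ in place of $j$.

\medskip

The {\sl weight} of a word counts the occurrences of each lower index and each upper index, starred letters being counted negatively. All the relations are homogeneous for this grading. The degree and the {\sl height}, given by $\deg z_a^\alpha=1$ and ${\rm ht}\,z_a^\alpha=N+1-a-\alpha$, are functions of the weight.

Let $\Theta$ be the Fock representation of $\Pol$ in ${\cal H}=\Hol$. Here the $z_a^\alpha$ act by left multiplication and the $(z_a^\alpha)^*$ annihilate $1$. Let $(f,g)_\infty$ be the constant term of $g^*f$ in the decomposition (A). This form is Hermitian and makes $\Theta$ a $*$-representation. It is positive definite, and all the operators $\Theta(f)$ are bounded. These two properties are known \cite{SSV1,SSV}, and the appendix reproves them.

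Write $p_k$ for the projection onto the component ${\cal H}_k$ of degree $k$. The $*$-algebra $\Fun$ is obtained by adjoining to $\Pol$ an element $f_0$ with $f_0=f_0^*=f_0^2$ and $f_0z_a^\alpha=0$. One sets $\Theta(f_0)=p_0$. The ideal generated by $f_0$ is the algebra $D({\mathbb U})_q$ of finite functions.

Let $Q$ multiply the vectors of height $h$ by $q^{-2h}$. For $\lambda>N-1$ the positive operator $q^{2\lambda\deg}Q$ has finite trace $C(\lambda)^{-1}$, where $C(\lambda)=\prod_{a,\alpha}(1-q^{2(\lambda-{\rm ht}\,z_a^\alpha)})$. So one has a state and a scalar product on $\Fun$:
\begin{equation}\label{nu}
\nu_\lambda(f)=C(\lambda)\sum_{k=0}^\infty q^{2\lambda k}\,{\rm tr}\,(p_k\Theta(f)Qp_k),\qquad (f,g)_\lambda=\nu_\lambda(g^*f).
\end{equation}
This is the integral of \cite[section 3]{SSV}, where $Q$ and $q^{2\lambda\deg}$ are written as $\Gamma(e^{h\check\rho})$ and $\Theta(y)^\lambda$. Let $L^2(d\nu_\lambda)_q$ be the associated Hilbert space, and $P_\lambda$ the orthogonal projection onto the closure of $\Hol$.

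On $\Hol$ the form $(\cdot,\cdot)_\lambda$ is positive definite, since the term $k=0$ of (\ref{nu}) gives $(f,f)_\lambda\ge C(\lambda)(f,f)_\infty$. For $N-1<\lambda\le\infty$ one has $(1,1)_\lambda=1$, and polynomials of distinct weights are orthogonal.

\section{The linear maps \boldmath$e_j$, $d_j$}

All structure constants are real, so we may work with the real subalgebra $A=\bigoplus_kA_k$ of $\Hol$ generated by the $z_a^\alpha$, graded by degree. The above forms are real and symmetric on $A$. Put $z=z_n^m$, and define linear maps in $A$ by
$$\kappa_j=K_j,\qquad e_j=q^{1/2}E_j,\qquad d_j=q^{1/2}K_jF_j,\qquad j\ne n,$$
$$e_n=\Theta(z),\qquad d_n=\Theta(z^*).$$
Let $\kappa_n$ be the automorphism $z_a^\alpha\mapsto q^{\delta_{an}+\delta_{\alpha m}}z_a^\alpha$. For every $j$, the map $e_j$ raises the height by one, $d_j$ lowers it by one, and $\kappa_je_j=q^2e_j\kappa_j$.

For $(b,\beta)=(n,m)$, relation (\ref{r4}) reads
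$$z^*z_a^\alpha=\kappa_n(z_a^\alpha)z^*+(1-q^2)\delta_{an}\delta_{\alpha m}.$$
By induction on the degree, $z^*f=\kappa_n(f)z^*+d_nf$ for all $f\in A$. (This is the q-boson commutation rule of Kashiwara \cite{K}.) Together with (B), this shows that every $d_j$, and every $e_j$ with $j\ne n$, satisfies the Leibniz rule
\begin{equation}\label{leib}
\delta(fg)=\delta(f)g+\kappa_j(f)\delta(g).
\end{equation}

Introduce a parameter $u$ and set
$$e_n^uf=zf-u\,\kappa_n(f)z,\qquad e_j^u=e_j\quad(j\ne n).$$
Up to scalars, $e_j^u$ and $d_j$ with $u=q^{2\lambda}$ are the operators $\pi_\lambda(E_j)$ and $\pi_\lambda(K_jF_j)$ of \cite[proposition 6.2]{SSV}, restricted to $A$. We do not need this fact. With $u_n=u$ and $u_j=1$ for $j\ne n$, the above formulae give, for all $j$ and all $f\in A$,
\begin{equation}\label{inner}
\Theta(d_jf)=d_j\Theta(f)-\Theta(\kappa_jf)d_j,\qquad \Theta(e_j^uf)=e_j\Theta(f)-u_j\Theta(\kappa_jf)e_j.
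\end{equation}

In the next two statements $N-1<\lambda\le\infty$ and $u=q^{2\lambda}$, so that $u=0$ for $\lambda=\infty$. Deducing invariance from twisted commutators under a trace is a known device; see \cite{KW} for the case $m=1$.

\begin{proposition}\label{adj}
$(e_j^uf,g)_\lambda=(f,d_jg)_\lambda$ for all $f,g\in A$ and $1\le j\le N-1$.
\end{proposition}

{\bf Proof.} Let first $\lambda=\infty$. The case $j=n$ is clear. For $j\ne n$, (B) gives
$$E_j\bigl((K_jg)^*f\bigr)=g^*E_jf-(K_jF_jg)^*f.$$
The left hand side has zero constant term, because $E_j$ annihilates $1$ and preserves the degrees of both tensor factors in (A). Thus $d_j^*=e_j$ for all $j$, with adjoints taken in the Fock space. Also $\kappa_j^*=\kappa_j$.

Now regard $u$ as an indeterminate. For any linear operator $X$ in ${\cal H}$ consider the formal series $\tau(X)=\sum_ku^k\,{\rm tr}\,(p_kXQp_k)$. We have $Qe_j=q^{-2}e_jQ$, and $e_j$ raises the degree by $\delta_{jn}$. So cyclicity of finite dimensional traces gives
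$$\tau(e_jX)=q^{-2}u_j\,\tau(Xe_j),\qquad \tau(\kappa_jX\kappa_j^{-1})=\tau(X).$$
Apply these two rules in turn:
$$\tau\bigl(e_j\Theta(\kappa_jg)^*\Theta(f)\bigr)=q^{-2}u_j\,\tau\bigl(\Theta(\kappa_jg)^*\Theta(f)e_j\bigr)=u_j\,\tau\bigl(\Theta(g)^*\Theta(\kappa_jf)e_j\bigr).$$
By (\ref{inner}), $\Theta(d_jg)^*=\Theta(g)^*e_j-e_j\Theta(\kappa_jg)^*$. Therefore
$$\tau\bigl(\Theta(d_jg)^*\Theta(f)\bigr)=\tau\Bigl(\Theta(g)^*\bigl(e_j\Theta(f)-u_j\Theta(\kappa_jf)e_j\bigr)\Bigr)=\tau\bigl(\Theta(g)^*\Theta(e_j^uf)\bigr).$$
At $u=q^{2\lambda}$ the two outer series converge to $C(\lambda)^{-1}(f,d_jg)_\lambda$ and $C(\lambda)^{-1}(e_j^uf,g)_\lambda$, by (\ref{nu}). \hfill$\blacksquare$

\begin{lemma}\label{cyc}
The vectors $e_{j_1}^u\cdots e_{j_r}^u1$, $r\ge0$, span $A$.
\end{lemma}

{\bf Proof.} Let $A^h$ be the finite dimensional component of height $h$. It suffices to show that $A^h=\sum_je_j^uA^{h-1}$ for $h>0$.

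Let $u=0$ and $V=\sum_je_jA$. Then $zA\subset V$. If $z_a^\alpha A\subset V$ and $j\ne n$, then $e_j(z_a^\alpha)A\subset V$ by (\ref{leib}). Every generator is obtained from $z$ by applying such $e_j$. So $V$ contains all polynomials without constant term, as required.

In general, by proposition \ref{adj}, the orthogonal complement of $\sum_je_j^uA^{h-1}$ in $A^h$ with respect to $(\cdot,\cdot)_\lambda$ is $A^h\cap\bigcap_j\ker d_j$. This space does not depend on $\lambda$, and it is zero for $\lambda=\infty$. \hfill$\blacksquare$

\section{Some identities for q-minors}

For $I=\{\alpha_1<\dots<\alpha_k\}$ and $J=\{a_1<\dots<a_k\}$ the q-minor is
\begin{equation}\label{minor}
z_J^I=\sum_{s\in S_k}(-q)^{l(s)}z_{a_1}^{\alpha_{s(1)}}\cdots z_{a_k}^{\alpha_{s(k)}},\qquad z_\emptyset^\emptyset=1,
\end{equation}
where $l(s)$ is the number of inversions. By (\ref{r2}), each word in (\ref{minor}) can be sorted by its upper indices. So this definition, like (\ref{r1}) -- (\ref{r3}), is symmetric in upper and lower indices.

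We use Manin's quantum exterior algebra \cite{M}. Adjoin to $A$ variables $\theta_1,\dots,\theta_m$ which commute with $A$ and satisfy $\theta_\alpha^2=0$ and $\theta_\beta\theta_\alpha=-q\theta_\alpha\theta_\beta$ for $\alpha<\beta$. The ordered products $\theta_I$ form a basis over $A$. The maps $\kappa_j,e_j,d_j$ are extended so as to act on the coefficients. For $\omega_a=\sum_\alpha z_a^\alpha\theta_\alpha$, formulae (\ref{r1}) -- (\ref{r3}) and (\ref{minor}) give
\begin{equation}\label{om}
\omega_a^2=0,\qquad \omega_b\omega_a=-q\omega_a\omega_b\quad(a<b),\qquad \omega_J:=\omega_{a_1}\cdots\omega_{a_k}=\sum_Iz_J^I\theta_I.
\end{equation}

The following commutation relation is known (cf. \cite[chapter 4]{PW}); we include a proof.

\begin{lemma}\label{corner}
The element $\kappa_n(z_J^I)z-q^2zz_J^I$ equals $(1-q^2)z_{J\cup\{n\}}^{I\cup\{m\}}$ if $m\notin I$ and $n\notin J$. Otherwise it is zero.
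\end{lemma}

{\bf Proof.} Let $\omega_a'$ be the image of $\omega_a$ under the automorphism $\theta_m\mapsto q\theta_m$, so that $\kappa_n(\omega_a)=q^{\delta_{an}}\omega_a'$. Define an $A$-linear map $\iota$ by $\iota(\theta_m\theta_I)=\theta_I$ and $\iota(\theta_I)=0$ for $m\notin I$. Then
\begin{align}
z\omega_a-\kappa_n(\omega_a)z&=(q^{-1}-q)\,\omega_n'z_a^m,\label{x1}\\
\kappa_n(\omega_a)\,\omega_n'&=-q^{-1}\omega_n'\omega_a',\label{x2}\\
\iota(\omega_a\xi)&=z_a^m\xi-q^{-1}\omega_a'\,\iota(\xi)\quad\text{for all }\xi.\label{x3}
\end{align}
Indeed, the coefficient of $\theta_\alpha$ in (\ref{x1}) is (\ref{r3}) combined with (\ref{r2}) if $a<n$ and $\alpha<m$. It is trivial if $(a,\alpha)=(n,m)$, and it is (\ref{r1}) in the remaining cases. Formula (\ref{x2}) follows from (\ref{om}). Formula (\ref{x3}) is immediate for $\xi=\theta_I$ and $\xi=\theta_m\theta_I$ with $m\notin I$.

We claim that every product $\xi$ of the $\omega_a$ satisfies
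$$z\xi-\kappa_n(\xi)z=(q^{-1}-q)\,\omega_n'\,\iota(\xi).$$
This is clear for $\xi=1$. If it holds for $\xi$, then (\ref{x1}) -- (\ref{x3}) give
$$z\omega_a\xi-\kappa_n(\omega_a\xi)z=(q^{-1}-q)\bigl(\omega_n'z_a^m\xi+\kappa_n(\omega_a)\omega_n'\iota(\xi)\bigr)=(q^{-1}-q)\,\omega_n'\,\iota(\omega_a\xi),$$
and the claim follows. Eliminate $\omega_n'\iota(\xi)$ by means of (\ref{x3}) with $a=n$:
$$\kappa_n(\xi)z-q^2z\xi=(1-q^2)\,\iota(\omega_n\xi).$$
Now take $\xi=\omega_J$, $|J|=k$, and compare the coefficients of $\theta_I$. Here $\omega_n\omega_J$ is $0$ if $n\in J$ and is $(-q)^k\omega_{J\cup\{n\}}$ otherwise, while $\iota(\theta_I\theta_m)=(-q)^{-k}\theta_I$ for $m\notin I$, $|I|=k$. \hfill$\blacksquare$

\medskip

In the algebra $A\otimes A$ put
$$\zeta=z\otimes1,\qquad \chi_k=\sum_{|I|=|J|=k}z_J^I\otimes z_J^I.$$
Thus $\chi_0=1$, and $\chi_k=0$ for $k>m$. Since minors are weight vectors, $(\kappa_j\otimes1)\chi_k=(1\otimes\kappa_j)\chi_k$ for all $j$.

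\begin{proposition}\label{chi}
For all $k\ge0$,
\begin{align}
(1\otimes d_j)\chi_k&=(e_j\otimes1)\chi_k,\qquad j\ne n,\label{c1}\\
(1\otimes d_n)\chi_{k+1}&=\bigl((\kappa_n\otimes1)\chi_k\bigr)\zeta-q^2\zeta\chi_k.\label{c2}
\end{align}
\end{proposition}

{\bf Proof.} Let $j<n$. Then $d_j\omega_j=\omega_{j+1}$ and $e_j\omega_{j+1}=\omega_j$, and each of these maps annihilates the other $\omega_a$. For a set $J$ containing $j$ but not $j+1$, let $J'$ be obtained by replacing $j$ with $j+1$. By (\ref{leib}) and (\ref{om}), $d_j\omega_J=\omega_{J'}$ and $e_j\omega_{J'}=\omega_J$, and each map annihilates the other ordered products. So both sides of (\ref{c1}) equal $\sum z_J^I\otimes z_{J'}^I$. For $j>n$, interchange upper and lower indices.

Next, $d_nz=1-q^2$, and $d_n$ annihilates the other generators. In (\ref{minor}) the letter $z$ can occur only in the last place, and then the preceding letters are fixed by $\kappa_n$. Hence $d_nz_{J\cup\{n\}}^{I\cup\{m\}}=(1-q^2)z_J^I$ for $m\notin I$, $n\notin J$, and $d_n$ annihilates all other minors. Thus
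$$(1\otimes d_n)\chi_{k+1}=(1-q^2)\sum_{|I|=|J|=k,\ m\notin I,\ n\notin J}z_{J\cup\{n\}}^{I\cup\{m\}}\otimes z_J^I,$$
and (\ref{c2}) follows from lemma \ref{corner}. \hfill$\blacksquare$

\section{The kernels \boldmath$K_\lambda$}

Let ${\cal A}=\prod_{k,l}A_k\otimes A_l$ be the completion of $A\otimes A$, with coefficientwise convergence. For real $u$ put
$$Y(u)=\sum_{k=0}^m(-u)^k\chi_k,\qquad \Pi(u)=\lim_{l\to\infty}Y(q^{2l}u)\cdots Y(q^2u)Y(u),\qquad \Phi_u=\Pi(1)^{-1}\Pi(u).$$
The limit exists because, modulo terms of high degree, the factors are elements $1+O(q^{2l})$ of a finite dimensional algebra. These series have constant term $1$, so they are invertible. All their terms lie in the spaces $A_k\otimes A_k$, and the $k$-th term of $\Pi(u)$ is $u^k$ times that of $\Pi(1)$.

The algebra of kernels in \cite{SSV} is the completion of $\Hol^{\rm op}\otimes\AHol$. The map $f\otimes g\mapsto f\otimes g^*$ embeds ${\cal A}$ into it and reverses products. Keep the notation $\chi_k$ for the image of $\chi_k$. The image of $\Phi_{q^{2\lambda}}$ is then
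\begin{equation}\label{K}
K_\lambda=\prod_{j=0}^\infty\left(1+\sum_{k=1}^m(-q^{2(\lambda+j)})^k\chi_k\right)\cdot\left(\prod_{j=0}^\infty\left(1+\sum_{k=1}^m(-q^{2j})^k\chi_k\right)\right)^{-1},
\end{equation}
with $j$ increasing from left to right. Each term of $K_\lambda$ is a polynomial in $q^{2\lambda}$, and for negative integers $\lambda$ formula (\ref{K}) cancels down to the finite product \cite[(8.3)]{SSV}. These two properties are the definition of $K_\lambda$ in \cite[section 8]{SSV}.

Say that $\Phi\in{\cal A}$ {\sl has type} $(u,v)$ if its constant term is $1$ and
\begin{align}
(1\otimes\kappa_j)\Phi&=(\kappa_j\otimes1)\Phi=:\Phi^{(j)}\quad\text{for all }j,\label{t1}\\
(1\otimes d_j)\Phi&=(e_j\otimes1)\Phi\quad\text{for }j\ne n,\label{t2}\\
(1\otimes d_n)\Phi&=u\,\zeta\Phi-v\,\Phi^{(n)}\zeta.\label{t3}
\end{align}

\begin{lemma}\label{tel}
If $\Phi$ has type $(u,v)$ and $\Psi$ has type $(v,w)$, then $\Phi\Psi$ has type $(u,w)$ and $\Phi^{-1}$ has type $(v,u)$.
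\end{lemma}

{\bf Proof.} Condition (\ref{t1}) passes to products and inverses. On series that satisfy it, the map $\delta=1\otimes d_j$, and for $j\ne n$ also $\delta=e_j\otimes1$, obeys the rules
$$\delta(\Phi\Psi)=\delta(\Phi)\Psi+\Phi^{(j)}\delta(\Psi),\qquad \delta(\Phi^{-1})=-(\Phi^{(j)})^{-1}\delta(\Phi)\Phi^{-1}.$$
So (\ref{t2}) passes to products and inverses as well. For $\delta=1\otimes d_n$ these rules give
$$\delta(\Phi\Psi)=(u\zeta\Phi-v\Phi^{(n)}\zeta)\Psi+\Phi^{(n)}(v\zeta\Psi-w\Psi^{(n)}\zeta)=u\zeta\Phi\Psi-w(\Phi\Psi)^{(n)}\zeta$$
and $\delta(\Phi^{-1})=v\zeta\Phi^{-1}-u(\Phi^{(n)})^{-1}\zeta$. \hfill$\blacksquare$

\begin{proposition}\label{eq}
$(1\otimes d_j)\Phi_u=(e_j^u\otimes1)\Phi_u$ for all real $u$ and $1\le j\le N-1$.
\end{proposition}

{\bf Proof.} Multiply (\ref{c2}) by $(-u)^{k+1}$ and sum over $k$. Together with (\ref{c1}), this shows that $Y(u)$ has type $(q^2u,u)$. By lemma \ref{tel}, $Y(q^{2l}u)\cdots Y(u)$ has type $(q^{2l+2}u,u)$. In the limit, $\Pi(u)$ has type $(0,u)$. Hence $\Pi(1)^{-1}$ has type $(1,0)$ and $\Phi_u$ has type $(1,u)$, which gives the assertion. \hfill$\blacksquare$

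\section{The reproducing property}

\begin{proposition}\label{rep}
Let $N-1<\lambda\le\infty$ and $u=q^{2\lambda}$. Write $\Phi_u=\sum_sa_s\otimes b_s$, with $a_s,b_s$ homogeneous of equal degree and finitely many terms in each degree. Then $f=\sum_s(f,b_s)_\lambda\,a_s$ for all $f\in A$.
\end{proposition}

{\bf Proof.} Denote the sum by $Tf$. Distinct degrees are orthogonal, so the sum is finite and $T1=1$. By propositions \ref{eq} and \ref{adj},
$$e_j^uTf=\sum_s(f,d_jb_s)_\lambda\,a_s=\sum_s(e_j^uf,b_s)_\lambda\,a_s=Te_j^uf.$$
By lemma \ref{cyc}, $T$ is the identity. \hfill$\blacksquare$

\begin{theorem}\label{main}
Let $\lambda>N-1$ and let $K_\lambda$ be given by {\rm(\ref{K})}. For every $f\in\Fun$, and in particular for every $f\in D({\mathbb U})_q$,
$$P_\lambda f=({\rm id}\otimes\nu_\lambda)\bigl(K_\lambda(1\otimes f)\bigr).$$
Only finitely many terms on the right are non-zero.
\end{theorem}

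{\bf Proof.} Since $K_\lambda=\sum_sa_s\otimes b_s^*$, the right hand side is $\sum_s(f,b_s)_\lambda\,a_s$. The terms of degree $k$ define an operator in $L^2(d\nu_\lambda)_q$ which vanishes on the orthogonal complement of $A_k$. By proposition \ref{rep} it is the identity on ${\mathbb C}A_k$. So it is the orthogonal projection onto ${\mathbb C}A_k$, and the sum of these projections is $P_\lambda$.

Finally, for $f\in\Fun$ the operator $\Theta(f)$ raises degrees by at most some $M$. If $\deg b_s>M$, then $\Theta(b_s^*f)$ strictly lowers degrees, and $(f,b_s)_\lambda=0$ by (\ref{nu}). \hfill$\blacksquare$

\medskip

The case $\lambda=\infty$ also identifies the weight in (\ref{nu}) with a power of the q-analogue $y$ of $\det(1-{\bf z}{\bf z}^*)$; compare \cite[theorem 2.5, lemma 3.1]{SSV}.

\begin{corollary}
The element $y=\sum_{k=0}^m(-1)^k\sum_{|I|=|J|=k}z_J^I(z_J^I)^*$ acts on ${\cal H}_l$ as $q^{2l}$.
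\end{corollary}

{\bf Proof.} For a series $\Psi=\sum a_s\otimes b_s$ as above, put $T_\Psi f=\sum(f,b_s)_\infty a_s$. Then $T_{(g\otimes h)\Psi}=\Theta(g)T_\Psi\Theta(h^*)$, and $T_{\Pi(1)^{-1}}$ is the identity by proposition \ref{rep}. So $\Theta(y)=T_\Psi$ with $\Psi=Y(1)\Pi(1)^{-1}=\Pi(q^2)^{-1}$. The $l$-th term of this series is $q^{2l}$ times that of $\Pi(1)^{-1}$. \hfill$\blacksquare$

\section{Commutativity of the kernels \boldmath$\chi_k$}

The following statement was not needed for theorem \ref{main}. It shows that the order of the factors in (\ref{K}) is immaterial. The use of characters comes from \cite[lemma 10.1]{SSV}; the homomorphism below removes the need for a reduction to square matrices.

\begin{proposition}
$\chi_k\chi_l=\chi_l\chi_k$ for all $k,l$.
\end{proposition}

{\bf Proof.} Denote the generators and q-minors of $B={\mathbb C}[{\rm Mat}_{nn}]_q$ by $t_a^\alpha$ and $t_J^I$. We use two textbook facts \cite[sections 9.2, 10.1]{KS}. First, $B$ is a bialgebra with $\Delta t_J^I=\sum_Lt_L^I\otimes t_J^L$, so the minors of order $k$ are the matrix coefficients of a comodule $\Lambda^k$. Second, $B$ is coquasitriangular, so $\Lambda^k\otimes\Lambda^l\simeq\Lambda^l\otimes\Lambda^k$. Hence the characters $\sigma_k=\sum_{|I|=k}t_I^I$ commute.

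By (\ref{r1}) -- (\ref{r3}), there is a homomorphism $\varphi:B\to\Hol$ sending $t_a^\alpha$ to $z_a^\alpha$ for $\alpha\le m$, and to $0$ for $\alpha>m$. Let $\psi$ be the automorphism $t_a^\alpha\mapsto t_\alpha^a$ of $B$; it sends $t_J^I$ to $t_I^J$. The homomorphism $(\varphi\otimes\varphi\psi)\Delta$ takes $\sigma_k$ to $\sum_{I,J}\varphi(t_J^I)\otimes\varphi(t_J^I)=\chi_k$. \hfill$\blacksquare$

\section*{Appendix. Positivity and boundedness of the Fock representation}

For $\lambda=\infty$, the proofs of proposition \ref{adj}, lemma \ref{cyc} and proposition \ref{rep} use neither positivity nor boundedness. So they may be applied here. Passing from non-degeneracy to positivity by continuity in $q$ is a standard argument (cf. \cite{Z}).

\medskip

{\bf Proposition A.1.} {\it The form $(\cdot,\cdot)_\infty$ is positive definite, and every $\Theta(f)$ is bounded.}

\medskip

{\bf Proof.} By proposition \ref{rep} the form is non-degenerate on $A_k$ for every $q\in(0,1)$. Let $G(q)$ be its Gram matrix in the basis of ordered monomials of degree $k$, divided by $(1-q^2)^k$. Computing the entries by (\ref{r4}) shows that they are Laurent polynomials in $q$. Their values at $q=1$ are those given by the canonical commutation relations $(z_b^\beta)^*z_a^\alpha=z_a^\alpha(z_b^\beta)^*+\delta_{ab}\delta_{\alpha\beta}$. So $G(1)$ is diagonal with positive entries. The symmetric matrix $G(q)$ is continuous and invertible on $(0,1]$, hence positive definite there.

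It remains to bound the generators, which we do by induction on their height. For $x=z_a^\alpha$, relation (\ref{r4}) reads $x^*x=q^2xx^*+r$. Here $r$ is a linear combination of $1$ and of elements $ww^*$, with $w$ a generator of smaller height. By induction $c=\|\Theta(r)\|<\infty$. The numbers $M_k=\|\Theta(x)|_{{\cal H}_k}\|^2$ therefore satisfy $M_k\le q^2M_{k-1}+c$, with $M_{-1}=0$. The subspaces $\Theta(x){\cal H}_k$ are pairwise orthogonal, so $\|\Theta(x)\|^2=\sup_kM_k\le c/(1-q^2)$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{K} M. Kashiwara, {\it On crystal bases of the q-analogue of universal enveloping algebras}, Duke Math. J. {\bf 63} (1991), 465--516.

\bibitem{KS} A. Klimyk, K. Schm\"udgen, {\it Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{KW} K.-D. K\"ursten, E. Wagner, {\it Invariant integration theory on non-compact quantum spaces: quantum $(n,1)$-matrix ball}, arXiv:math/0305380.

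\bibitem{M} Yu. I. Manin, {\it Quantum Groups and Non-Commutative Geometry}, CRM, Montr\'eal, 1988.

\bibitem{PW} B. Parshall, J.-P. Wang, {\it Quantum linear groups}, Mem. Amer. Math. Soc. {\bf 89} (1991), no. 439.

\bibitem{SSV} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it Quantum matrix ball: the Bergman kernel}, arXiv:math/9909036.

\bibitem{SSV1} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it Quantum matrix ball: differential and integral calculi}, arXiv:math/9905035.

\bibitem{SSV2} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it Function theory in the quantum matrix ball: an invariant integral}, arXiv:math/9803110.

\bibitem{SSV3} D. Shklyarov, S. Sinel'shchikov, L. Vaksman, {\it Quantum matrix ball: the weighted Bergman kernels}, arXiv:math/9809038.

\bibitem{SZ} D. Shklyarov, G. Zhang, {\it Covariant q-differential operators and unitary highest weight representations for $U_q\mathfrak{su}_{n,n}$}, arXiv:math/0508169.

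\bibitem{V} L. Vaksman, {\it Quantum Bounded Symmetric Domains}, Transl. Math. Monogr. {\bf 238}, Amer. Math. Soc., 2010; Russian version, arXiv:0803.3769.

\bibitem{Z} D. Zagier, {\it Realizability of a model in infinite statistics}, Comm. Math. Phys. {\bf 147} (1992), 199--210.

\end{thebibliography}

\end{document}
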